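\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}
\renewcommand{\d}{\mathrm{d}}

\title{Combining p-values from $t$-tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hommel's rule merges $K$ exchangeable or arbitrarily dependent p-values at the cost of a factor of about $\log K$. In practice this factor is usually dropped, which gives the Simes test and the Benjamini--Hochberg (BH) procedure, on the grounds that standard test statistics do not produce the dependence that requires it. We show that for Student's $t$-tests on Gaussian data the factor can be neither dropped nor replaced by any constant. We construct $K$ exact one-sample $t$-tests of true null hypotheses, with nonnegatively correlated variables and only two subjects common to the samples, whose Simes p-value is $O(1/\log\log K)$ with probability close to one. Hence, at every nominal level, the worst-case size of the Simes test and the worst-case false discovery rate of BH both equal one. The same happens for $t$-tests from different regressions of a single response, and there is an infinite exchangeable sequence of $t$-test p-values whose Simes p-value tends to zero almost surely. For complete data with a fixed sample size, we prove that $\log\log K$ is the exact order of the correction needed by the weighted Simes test. Without weights a constant suffices, but the Simes inequality is false for every sample size of at least three. The main tool is a way of assigning degrees of freedom under which tests at many different scales contribute to one threshold.
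\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that $K$ dependent p-values are to be merged into one. For each fixed $k$, the rule $(K/k)p_{(k)}$ of \citet{ruger1978} is valid under any dependence. The best $k$ is rarely known, so one would like to take the minimum over $k$. That minimum is the p-value of \citet{simes1986}. It is valid under independence and under positive regression dependence \citep{sarkar1998,by2001}. In general it must be multiplied by $h_K=\sum_{k\le K}1/k$ \citep{hommel1983}. The same factor appears in the correction of \citet{by2001} to the procedure of \citet{bh1995}, abbreviated BH.

\citet{gwr2025} asked how much of the cost of arbitrary dependence can be recovered when the p-values are exchangeable. They improved all the classical rules by using the order of the p-values, and they recommend an exchangeable version of Hommel's rule as a default. That version still contains $h_K$. They also showed that exchangeability alone cannot improve a symmetric rule. Behind this line of work lies a basic question. Do the p-values that statisticians actually compute need a correction that grows with $K$, or is it required only by artificial joint distributions?

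The prevailing view is that no such correction is needed \citep[see, e.g.,][]{benjamini2010}, and recent work on $z$-tests has qualified this view without overturning it. \citet{dobriban2026} showed that BH can slightly exceed its level for correlated two-sided $z$-tests. \citet{lei2026} raised the lower bound on the worst-case false discovery rate (FDR) at level $\alpha$ to the order $\alpha\sqrt{\log(1/\alpha)}$, and conjectured that this is the true order for any number of tests. Results that are uniform in the number of tests appear in \citet{shang2026} and \citet{wei2026}. Under the global null, \citet{zhang2026} proved that for each fixed $K$ the two-sided Simes test is exactly valid at all sufficiently small levels, whatever the covariance. These results assume known variances. For $t$-statistics with a common variance estimate, see \citet{by2001} and \citet{sarkar2008}.

In most applications each test estimates its own variance. We show that the answer is then entirely different: \emph{for exact $t$-tests on Gaussian data, the Simes test at any level can reject a true global null with probability arbitrarily close to one.} A valid correction must grow at least like $\log\log K$. The examples need no misspecification, no false null hypotheses and no negative correlations. In the first one the sample means are almost uncorrelated and the sample sizes are almost equal. To our knowledge, unbounded inflation had not been shown for any standard test under a Gaussian global null.

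The mechanism is the following. A $t$-statistic with $\nu$ degrees of freedom has an extremely small p-value $t$ because its residuals are small, of order $t^{1/\nu}$. At one threshold $t$, tests with different $\nu$ therefore examine the data that they share at different resolutions. We assign the degrees of freedom so that, for most values of the shared data, there is a threshold at which many resolutions contribute at once.

Two ideas are borrowed. Conditioning on a latent factor to study the empirical distribution of the p-values is standard, and is the approach of \citet{dobriban2026} and \citet{lei2026}. Staggering the times at which different masses spread out, in order to defeat a maximal inequality, goes back to \citet{ornstein1968}; see also \citet{tao2015}. Our upper bounds use the Vitali covering lemma and the argument of \citet{steinweiss1969} for summing weak-type estimates.

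\paragraph{Outline and overview of the results.}
Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:general} develops the construction in a general form. It is applied to overlapping samples in Section~\ref{sec:overlap}, to regression in Section~\ref{sec:regression}, and to complete data in Section~\ref{sec:complete}. Section~\ref{sec:summary} concludes, and Appendix~\ref{sec:proofs} contains the proofs. Table~\ref{tab:1} collects the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
Design & Necessary factor & Sufficient factor\\ \hline
Overlapping samples & $c\log\log K$ & $h_K$ (known)\\
Regressions of one response & $c\log\log K$ & $h_K$ (known)\\
Complete data, with weights & $c_n\log\log K$ & $C_n\log\log K$\\
Complete data, without weights & greater than $1$ if $n\ge3$ & $2\cdot3^{n-1}$
\end{tabular}
\caption{The factor by which the Simes p-value must be multiplied to be valid for all one- or two-sided $t$-tests of a given design, for large $K$. In the last two rows $n$ is the fixed sample size.}
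\label{tab:1}
\end{table}

\section{Problem setup and notation}\label{sec:setup}

For $\mathbf p\in[0,\infty)^K$ with order statistics $p_{(1)}\le\dots\le p_{(K)}$, the \emph{Simes function} is
\begin{equation}\label{eq:simes}
S(\mathbf p)=\bigwedge_{k=1}^K\frac Kk\,p_{(k)}=\inf_{t>0}\frac{Kt}{\#\{j:p_j\le t\}}.
\end{equation}
The Simes test rejects when $S(\mathbf P)\le\alpha$. This is also the event that BH at level $\alpha$ rejects at least one hypothesis. All null hypotheses in this paper are true, so $\pr(S(\mathbf P)\le\alpha)$ is both the size of the Simes test and the FDR of BH. Given positive weights with $\sum_jw_j=K$, the weighted versions \citep{genovese2006} use $S_{\mathbf w}(\mathbf p)=S(p_1/w_1,\dots,p_K/w_K)$.

After an orthogonal change of coordinates and a rescaling, a null $t$-statistic with $\nu$ degrees of freedom is $T=\sqrt\nu\,Z/|R|$, where $(Z,R)\in\R\times\R^\nu$ is standard Gaussian. Its one-sided p-value $P$ is the upper tail probability at $T$. For $t<1/2$,
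\begin{equation}\label{eq:cone}
\{P\le t\}=\{|R|\le\rho Z\},\qquad\text{where }\rho=\tan\psi\ \text{ and }\ t=\frac{\int_0^\psi\sin^{\nu-1}s\,\d s}{\int_0^\pi\sin^{\nu-1}s\,\d s}.
\end{equation}
The two-sided p-value is at most $2P$. Up to a factor of $2$, it is therefore enough to prove lower bounds for one-sided tests and upper bounds for two-sided tests.

We consider three designs.
\begin{itemize}
\item In an \emph{overlap design}, the subjects are iid $\mathcal N_K(0,\Sigma)$ vectors. Variable $j$ is recorded on a fixed set of subjects, and $P_j$ comes from the one-sample $t$-test on those values.
\item In a \emph{complete design}, every variable is recorded on the same $n\ge2$ subjects.
\item In a \emph{regression design}, there is one response $y\sim\mathcal N(0,\sigma^2I_n)$. The p-value $P_j$ comes from the usual $t$-test of one coefficient in the $j$-th of $K$ fixed linear regressions.
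\end{itemize}
Each $P_j$ is exactly uniform in all three designs. We write $\phi$ for the standard normal density.

\section{A general construction}\label{sec:general}

\subsection{Exchangeable p-values}

We draw the $K$ tests independently from a fixed distribution. The p-values are then conditionally iid given the data that the tests share, so they are exchangeable. It suffices to make their conditional distribution function large at a single point, which may depend on the shared data.

\begin{lemma}\label{lem:reduce}
Let $Q_1,\dots,Q_K\ge0$ be conditionally iid given a $\sigma$-field $\mathcal G$, with conditional distribution function $F$. Let $t_0,\lambda>0$, and suppose that a $\mathcal G$-measurable $\tau\ge t_0$ satisfies $\pr(F(\tau)\ge\lambda\tau)\ge1-\eta$. Then
\[
\pr\big(S(Q_1,\dots,Q_K)\le2/\lambda\big)\ge1-\eta-\frac4{K\lambda t_0}.
\]
\end{lemma}

A lower bound that holds on average over the draw of the tests also holds for at least one fixed draw. This is how we obtain deterministic designs.

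\subsection{Assigning degrees of freedom}

Fix an integer $L\ge2$, and put
\[
N=9^L,\qquad s_j=\frac{3^{L-j}-1}2,\qquad m_j=N-s_j\qquad(0\le j\le L).
\]
For $x\in[0,1)$ and $1\le j\le L$, let $\epsilon_j(x)$ be the binary digit of $x$ in position $m_j$. Define
\[
d(x)=\sum_{j=1}^L3^{L-j}\epsilon_j(x),\qquad \ell(x)=\sum_{j=1}^L\epsilon_j(x).
\]
Thus $0\le d(x)\le s_0\le\sqrt N/2$, and $\ell$ is $\mathrm{Binomial}(L,1/2)$ under Lebesgue measure. For $\xi,x\in[0,1)$, set
\[
g(\xi,x)=N-d(\xi)+d(x),\qquad D(\xi)=\big\{x\in[0,1):d(x)<d(\xi),\ |x-\xi|\le2^{-g(\xi,x)}\big\}.
\]
A test with label $x$ will have $\nu(x)$ degrees of freedom. When the shared data single out the point $\xi$, we will use the threshold $t(\xi)$, at which that test has resolution $r(\xi,x)$. These quantities are
\begin{equation}\label{eq:clock}
\nu(x)=N-d(x),\qquad t(\xi)=2^{-N\nu(\xi)},\qquad r(\xi,x)=t(\xi)^{1/\nu(x)}.
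\end{equation}

\begin{lemma}\label{lem:key}
For every $\xi\in[0,1)$:
\begin{enumerate}
\item[(i)] $\displaystyle\int_{D(\xi)}2^{g(\xi,x)}\,\d x\ge\ell(\xi)/2$;
\item[(ii)] $|x-\xi|\le r(\xi,x)\le2^{1-N/2}$ for all $x\in D(\xi)$, and $\displaystyle\int_{D(\xi)}\frac{\d x}{r(\xi,x)}\ge\ell(\xi)/4$.
\end{enumerate}
\end{lemma}

If all tests had the same resolution $r$, the integral of $1/r$ over $\{|x-\xi|\le r\}$ would be at most $2$. With the choice \eqref{eq:clock} it is of order $L$ for most $\xi$.

\subsection{The far tail of a $t$-test}

The next lemma makes precise that a $t$-test at threshold $t$ has resolution $t^{1/\nu}$.

\begin{lemma}\label{lem:tail}
Let $t<1/2$ and $r=t^{1/\nu}$, and let $\rho$ be as in \eqref{eq:cone}.
\begin{enumerate}
\item[(i)] We have $\rho\ge r$. If $\nu\ge4$ and $r\le1/4$, then $\rho\le3r$.
\item[(ii)] For every $A\ge1$ there are $c_A>0$ and $\nu_A$ such that the following holds whenever $\nu\ge\nu_A$ and $r\le1/\nu$. Conditionally on $P\le t$, the vector $(Z,R_1,R_2)$ has density at least $c_A/\rho^2$ on
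\[
\{|z-\sqrt\nu|\le A,\ |r_1|\le A\rho,\ |r_2|\le A\rho\}.
\]
\end{enumerate}
\end{lemma}

\section{Overlapping samples}\label{sec:overlap}

Our main result concerns studies that are independent except for two common subjects.

\begin{theorem}\label{thm:overlap}
For every $\eta\in(0,1)$ there are $C$ and $K_0$ such that, for every $K\ge K_0$, some overlap design with $K$ variables satisfies
\begin{equation}\label{eq:main}
\pr\left(S(\mathbf P)\le\frac C{\log\log K}\right)\ge1-\eta
\end{equation}
for both one-sided and two-sided tests. In this design:
\begin{enumerate}
\item[(a)] all correlations are nonnegative;
\item[(b)] two subjects belong to every sample, and every other subject belongs to only one;
\item[(c)] all sample sizes lie in $[n-\sqrt n,n]$, for some $n$ of order $\sqrt{\log K}$.
\end{enumerate}
\end{theorem}

In this design the correlation between any two sample means is nonnegative and $O(1/n)$. If the variances were known, the one-sided Simes test would be valid \citep{sarkar1998,by2001}. The failure is caused by Studentization alone.

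\begin{corollary}\label{cor:one}
Fix $\alpha\in(0,1)$, and consider overlap designs with nonnegative correlations.
\begin{enumerate}
\item[(i)] The supremum of the size of the level-$\alpha$ Simes test is $1$. So is the supremum of the FDR of BH at level $\alpha$.
\item[(ii)] Let $F_K$ be any merging functions with $F_K(\mathbf p)\le c_K(K/k)p_{(k)}$ for all $k$ and $\mathbf p$. If $c_K=o(\log\log K)$, then the supremum of $\pr(F_K(\mathbf P)\le\alpha)$ tends to $1$ as $K\to\infty$.
\end{enumerate}
\end{corollary}

Part (ii) does not require $F_K$ to be symmetric. It therefore covers Hommel's rule, its improvement by \citet{vovk2022} and the exchangeable improvement of \citet{gwr2025}, whenever $h_K$ is replaced by such a $c_K$. The failure also occurs along a single exchangeable sequence, at all levels at once.

\begin{corollary}\label{cor:infinite}
There is a way of drawing an infinite overlap design at random, independently of the data and satisfying (a) and (b), such that $P_1,P_2,\dots$ are exchangeable and $S(P_1,\dots,P_K)\to0$ almost surely.
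\end{corollary}

\begin{remark}\label{rem:pd}
The correlation matrices that we construct are singular, but this is inessential. The statistic $S_{\mathbf w}(\mathbf P)$ has no atoms and is almost surely continuous in the data, so its distribution function is continuous in $\Sigma$. Mixing $\Sigma$ with a small multiple of $I+\mathbf 1\mathbf 1^\top$ gives positive definite examples with strictly positive correlations. The same applies in Section~\ref{sec:complete}.
\end{remark}

\section{Regressions of a single response}\label{sec:regression}

One null hypothesis is often tested under many model specifications. Here all tests use the same observations, and their degrees of freedom differ because they adjust for different numbers of covariates.

\begin{theorem}\label{thm:regression}
For every $\eta\in(0,1)$ there are $C$ and $K_0$ such that, for every $K\ge K_0$, some regression design satisfies \eqref{eq:main} for both one-sided and two-sided tests. The number $n$ of observations is of order $\sqrt{\log K}$, and each regression contains at most $\sqrt n$ covariates besides the tested one. The bound also holds when the $K$ regressions are drawn iid from a suitable distribution, independently of $y$.
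\end{theorem}

The last statement is the setting of \citet{gwr2025}: one randomized procedure is applied repeatedly to the same data. An intercept can be included in every regression. Add one observation, adjust for it in all regressions, and rotate that coordinate to the constant vector.

\section{Complete data}\label{sec:complete}

With complete data all tests have the same resolution, and the inflation is bounded for each sample size. It is not absent, however.

\begin{theorem}\label{thm:complete}
Fix the sample size $n$.
\begin{enumerate}
\item[(i)] In every complete design, two-sided tests satisfy $\pr(S(\mathbf P)\le\alpha)\le3^{n-1}\alpha$ for all $\alpha\in(0,1)$.
\item[(ii)] If $n\ge3$, there is $K$ such that, for every sufficiently small $\alpha$, some complete design with $K$ positively correlated variables has $\pr(S(\mathbf P)\le\alpha)>\alpha$. This holds for one-sided tests and for two-sided tests.
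\end{enumerate}
\end{theorem}

Thus the theorem of \citet{zhang2026} does not extend from $z$-tests to $t$-tests, and neither does the one-sided Simes inequality under positive correlation.

Weights give different tests different resolutions again. In this case we can determine the exact order of the correction.

\begin{theorem}\label{thm:weights}
Fix the sample size $n\ge2$.
\begin{enumerate}
\item[(i)] In every complete design, for all weights and all $\alpha\in(0,1)$, two-sided tests satisfy
\[
\pr(S_{\mathbf w}(\mathbf P)\le\alpha)\le\big\{1+4\cdot3^{n-1}\log(4\log_2K+4)\big\}\,\alpha.
\]
\item[(ii)] For every $\eta\in(0,1)$ there are $C$ and $K_0$, depending on $n$ and $\eta$, with the following property. For every $K\ge K_0$, some complete design with nonnegative correlations and some deterministic weights satisfy $\pr(S_{\mathbf w}(\mathbf P)\le C/\log\log K)\ge1-\eta$, for both one-sided and two-sided tests.
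\end{enumerate}
\end{theorem}

In particular, weighted BH has worst-case FDR equal to $1$ for complete Gaussian data, at every level and every sample size.

\section{Summary}\label{sec:summary}

A correction for dependence that grows with the number of p-values is needed even for exact $t$-tests with Gaussian errors, nonnegative correlations and exchangeable p-values. Without further restrictions on the design, no bound below one holds for the size of the Simes test or for the FDR of BH.

Our examples are very large. In Theorems~\ref{thm:overlap} and~\ref{thm:regression}, $\log K$ is of order $n^2$, far outside the range in which $t$-statistics can be treated as Gaussian. The examples rule out general guarantees; they do not indicate large errors in studies of ordinary size. Where a guarantee is required, the rules of \citet{hommel1983}, \citet{vovk2022} and, under exchangeability, \citet{gwr2025} provide one.

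Two questions are left open. For overlap and regression designs there is a gap between $\log\log K$ and Hommel's $\log K$. For complete data without weights, we do not know whether the constant in Theorem~\ref{thm:complete}(i) can be made independent of $n$. The proof identifies $1/S(\mathbf P)$ with a Hardy--Littlewood maximal function, so this is related to the question of \citet{stein1983} on weak-type constants in high dimensions.

\appendix
\section{Proofs of the results}\label{sec:proofs}

In the proofs of \eqref{eq:main} and of its weighted version, $L$ is the largest integer with $2^{2N^2}\le K$, where $N=9^L$. Then $L\sim(\log\log K)/\log81$, and $N$ is of order $\sqrt{\log K}$. We apply Lemma~\ref{lem:reduce} with $t_0=2^{-N^2}$ and with $\lambda$ a fixed multiple of $L$, so its last term tends to zero. Since $\eta$ is arbitrary, it suffices to bound the failure probability by a fixed multiple of $\eta$. We always take $K$ large enough. In these proofs the p-values are one-sided.

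\subsection{Proofs of Section \ref{sec:general}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Given $\mathcal G$, the count $\#\{j:Q_j\le\tau\}$ is binomial. On the event $F(\tau)\ge\lambda\tau$, its mean $\mu$ is at least $K\lambda\tau\ge K\lambda t_0$. By Chebyshev's inequality, the count is below $\mu/2$ with conditional probability at most $4/\mu$. Otherwise \eqref{eq:simes} gives $S\le K\tau/(\mu/2)\le2/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(i) Fix $j$ with $\epsilon_j(\xi)=1$. Consider the $2^{L-j}$ words $v\in\{0,1\}^L$ with $v_i=\epsilon_i(\xi)$ for $i<j$ and $v_j=0$. For such a word, let
\[
B_v=\{x:(\epsilon_1(x),\dots,\epsilon_L(x))=v\}.
\]
Since $\sum_{i>j}3^{L-i}=s_j$, the difference $d(\xi)-d(x)$ is constant on $B_v$ and lies in
\[
[3^{L-j}-s_j,\ 3^{L-j}+s_j]=[s_j+1,\ s_{j-1}].
\]
Hence $d(x)<d(\xi)$ on $B_v$, and $g=g(\xi,x)$ is a constant with $m_{j-1}\le g<m_j$.

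Let $I$ be the dyadic interval of length $2^{-g}$ that contains $\xi$. On $I$, the digits in positions $m_1,\dots,m_{j-1}$ agree with those of $\xi$, while the digits in positions $m_j,\dots,m_L$ are free. So $I\cap B_v$ has measure $2^{-g}2^{-(L-j+1)}$. It is contained in $D(\xi)$, and it contributes $2^{-(L-j+1)}$ to the integral. Summing over the $2^{L-j}$ words gives $1/2$. Different values of $j$ use disjoint sets of words, which proves (i).

(ii) For $x\in D(\xi)$,
\[
-\log_2r(\xi,x)=\frac{N\nu(\xi)}{\nu(x)}=g(\xi,x)-\frac{(d(\xi)-d(x))\,d(x)}{\nu(x)}.
\]
The last fraction lies in $[0,1/2]$, because $s_0^2\le N/4$ and $\nu(x)\ge N/2$. Thus $2^{-g}\le r\le2\cdot2^{-g}$. The claims follow from $g\ge N/2$ and part (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
(i) We claim that
\[
\frac{\sin^\nu\psi}{\pi\nu}\le t\le\sin^\nu\psi.
\]
For the lower bound, insert the factor $\cos s$ in the numerator in \eqref{eq:cone}, and bound the denominator by $\pi$. For the upper bound, write the numerator as $\int_0^{\sin\psi}b^{\nu-1}(1-b^2)^{-1/2}\d b$. Rescaling $b$ shows that this is at most $\sin^\nu\psi\int_0^1b^{\nu-1}(1-b^2)^{-1/2}\d b$.

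Hence $\rho\ge\sin\psi\ge r$. If $\nu\ge4$, then $(\pi\nu)^{1/\nu}\le2$, so $\sin\psi\le2r$. If also $r\le1/4$, then $\cos\psi\ge\sqrt3/2$, so $\rho\le3r$.

(ii) At a point of the stated set, the conditional density equals
\[
t^{-1}\phi(z)\phi(r_1)\phi(r_2)\,\pr(\chi^2_{\nu-2}\le a^2),\qquad a^2=\rho^2z^2-r_1^2-r_2^2\ge\rho^2z^2(1-2A^2/z^2).
\]
Since $\rho\le3/\nu$, the numbers $a,|r_1|,|r_2|$ are at most $1$ for large $\nu$. Let $V_k$ be the volume of the unit ball of $\R^k$. Then
\begin{align*}
\pr(\chi^2_{\nu-2}\le a^2)&\ge e^{-1/2}(2\pi)^{-(\nu-2)/2}V_{\nu-2}\,a^{\nu-2},\\
t&\le(2\pi)^{-\nu/2}V_\nu\,\rho^\nu\int_0^\infty y^\nu\phi(y)\,\d y.
\end{align*}
As $2\pi V_{\nu-2}/V_\nu=\nu$, the density is at least
\[
\frac{e^{-1/2}\phi(1)^2}{\rho^2}\cdot\frac\nu{z^2}\cdot\Big(1-\frac{2A^2}{z^2}\Big)^{(\nu-2)/2}\cdot\frac{z^\nu\phi(z)}{\int_0^\infty y^\nu\phi(y)\,\d y}.
\]
Let $\nu\to\infty$. Uniformly in $|z-\sqrt\nu|\le A$, the second factor tends to $1$ and the third tends to $e^{-A^2}$. By Stirling's formula, the fourth is $(1+o(1))\pi^{-1/2}e^{-(z-\sqrt\nu)^2}$.
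\end{proof}

\subsection{Proofs of Section \ref{sec:overlap}}

We first compute how two observations affect the far tail of a one-sample test.

\begin{lemma}\label{lem:two}
Let $P$ be the one-sided $t$-test p-value of iid standard normal variables $X_1,\dots,X_n$. Put $\nu=n-1$, $U=(X_1-X_2)/\sqrt2$ and $V=(X_1+X_2)/\sqrt2$. There is an absolute constant $c_1>0$ such that, if $n$ is large and $r=t^{1/\nu}\le1/\nu$, then
\[
\pr(P\le t\mid U=u,V=v)\ge\frac{c_1\sqrt n\,t}r\qquad\text{for }|u|\le2r,\ |v-\sqrt2|\le n^{-1/2}.
\]
\end{lemma}

\begin{proof}
We can choose the residual coordinates so that
\[
U=R_1,\qquad V=\sqrt{2/n}\,Z+\sqrt{1-2/n}\,R_2.
\]
For $|r_2|\le\rho$, the value $z=\sqrt{n/2}\,(v-\sqrt{1-2/n}\,r_2)$ satisfies $|z-\sqrt\nu|\le3$. Apply Lemma~\ref{lem:tail} with $A=3$, change variables from $z$ to $v$, and integrate over $|r_2|\le\rho$. The density of $(U,V)$ given $P\le t$ is then at least
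\[
c_3\rho^{-2}\cdot\sqrt{n/2}\cdot2\rho\ge\frac{c_3\sqrt n}{3r}
\]
at $(u,v)$, where $c_3$ is the constant $c_A$ for $A=3$. By Bayes' rule, the conditional probability equals this density multiplied by $t/(\phi(u)\phi(v))\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
\emph{The design.} Let $M\ge1$ be a constant to be chosen, and let $B=\lceil M\sqrt N\rceil$. For $b=1,\dots,B$ and $i=1,2$, let $G_i^b$ be independent standard Gaussian vectors in $\R^2$. They generate the $\sigma$-field $\mathcal G$. Put $\theta(x)=(\cos x,\sin x)$.

Independently for each variable, draw a label $(b,x)$ uniformly from $\{1,\dots,B\}\times[0,1)$. The variable takes the values $\theta(x)\cdot G_1^b$ and $\theta(x)\cdot G_2^b$ on the two common subjects. It is also recorded on $\nu(x)-1$ subjects of its own, where its values are independent standard normal.

For fixed labels, this is an overlap design with
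\[
\Sigma_{jk}=\ind\{b_j=b_k\}\cos(x_j-x_k)\ge0.
\]
The $j$-th test has $\nu(x_j)$ degrees of freedom, and (a)--(c) hold with $n=N+1$. With random labels, the p-values are conditionally iid given $\mathcal G$. Let $F$ be their conditional distribution function.

\emph{Good blocks.} For a block $b$, put $Y=(G_1^b-G_2^b)/\sqrt2$ and $Y'=(G_1^b+G_2^b)/\sqrt2$. These vectors are independent and standard Gaussian. Call the block \emph{good} if both of the following hold:
\begin{enumerate}
\item[1.] $|Y|\le2$, and $\theta(\xi)\cdot Y=0$ for some $\xi\in[0,1)$ with $\ell(\xi)\ge L/2$;
\item[2.] $|Y'|\le2$ and $|\theta(\xi)\cdot Y'-\sqrt2|\le1/(2\sqrt{N+1})$.
\end{enumerate}
The direction orthogonal to $Y$ is uniform on $[0,\pi)$ and independent of $|Y|$. So the first condition has probability at least $(1-e^{-2})/(2\pi)$. Given $Y$, the second has probability at least an absolute constant times $N^{-1/2}$. A block is therefore good with probability at least $c_0/\sqrt N$, where $c_0>0$ is absolute. The blocks are independent, so there is a good block with probability at least $1-e^{-c_0M}$. Choose $M$ with $e^{-c_0M}\le\eta$.

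\emph{The threshold.} Take the first good block $b$ and its point $\xi$, and set $\tau=t(\xi)\ge2^{-N^2}$. If there is no good block, set $\tau=1$. Let $x\in D(\xi)$ and $r=r(\xi,x)$. By Lemma~\ref{lem:key}(ii), $|x-\xi|\le r\le2^{1-N/2}$. The variable with label $(b,x)$ therefore has
\[
|U|=|\theta(x)\cdot Y|\le2r,\qquad|V-\sqrt2|\le\frac1{2\sqrt{N+1}}+2r\le\frac1{\sqrt{N+1}}.
\]
Its sample size lies in $[N/2,N+1]$, and $r\le1/\nu(x)$. Lemmas~\ref{lem:two} and~\ref{lem:key}(ii) give
\[
F(\tau)\ge\frac1B\int_{D(\xi)}\frac{c_1\sqrt{N/2}\;\tau}{r(\xi,x)}\,\d x\ge\frac{c_1\sqrt{N/2}}B\cdot\frac L8\,\tau\ge\frac{c_1L}{24M}\,\tau.
\]
We have shown that, for some $c(\eta)>0$ and all large $L$,
\begin{equation}\label{eq:ensemble}
\pr\big(F(\tau)\ge c(\eta)L\,\tau\big)\ge1-\eta.
\end{equation}
Lemma~\ref{lem:reduce} now gives \eqref{eq:main} on average over the labels, and hence for some fixed labels. For those labels, the two-sided Simes p-value is at most twice the one-sided one.
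\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
In (ii) we have $F_K\le c_KS$. For each $\eta$, the inequality $c_KC/\log\log K\le\alpha$ holds for large $K$, so Theorem~\ref{thm:overlap} applies. Part (i) is the case $F_K=S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
For each $k\ge1$, take the random design above with $\eta=2^{-k}$ and with $L$ so large that $c(\eta)L\ge k2^k$. Use independent Gaussian vectors for different $k$, on the same two common subjects. Let $F_k$ be the corresponding conditional distribution function.

Draw each variable independently, using the $k$-th design with probability $2^{-k}$. The p-values are conditionally iid with distribution function $F=\sum_k2^{-k}F_k$. By \eqref{eq:ensemble}, $\sup_tF(t)/t\ge k$ with probability at least $1-2^{-k}$. So this supremum is almost surely infinite. By \eqref{eq:simes} and the Glivenko--Cantelli theorem, almost surely
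\[
\limsup_{K\to\infty}S(P_1,\dots,P_K)\le\inf_{t>0}\frac t{F(t)}=0.\qedhere
\]
\end{proof}

\subsection{Proof of Section \ref{sec:regression}}

\begin{proof}[Proof of Theorem~\ref{thm:regression}]
\emph{The design.} Take $\sigma=1$ and $n=N+2$, and write $y=(Y,y')\in\R^2\times\R^N$. To draw one regression, choose $x$ uniformly in $[0,1)$. Independently, choose a uniformly random orthonormal basis $e_0,\dots,e_{N-1}$ of $\R^N$. Let $\nu=\nu(x)$, let $\beta(x)=(\cos\pi x,\sin\pi x)$, and let $\beta(x)^\perp$ be an orthogonal unit vector in $\R^2$.

Test the coefficient of $e_0$, adjusting for $\beta(x)^\perp$ and $e_\nu,\dots,e_{N-1}$. There are $1+d(x)\le\sqrt n$ adjusting covariates. The test has
\[
Z=e_0\cdot y',\qquad R=\big(\beta(x)\cdot Y,\ e_1\cdot y',\dots,e_{\nu-1}\cdot y'\big).
\]
Given $y$, the p-values are iid. Let $F$ be their conditional distribution function.

\emph{The conditional tail.} Fix $x$, and fix $t$ with $r=t^{1/\nu}\le1/\nu$. By \eqref{eq:cone}, $\pr(P\le t\mid y,x)=h(s)$, where $s=R_1/|y'|$ and
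\[
h(s)=\pr\big(\omega_0>0,\ s^2+\omega_1^2+\dots+\omega_{\nu-1}^2\le\rho^2\omega_0^2\big)
\]
for $\omega$ uniform on the unit sphere of $\R^N$. The function $h$ is even and nonincreasing in $|s|$. Fix $A\ge1$ and put $s^*=A\rho/\sqrt N$. We claim that
\begin{equation}\label{eq:h}
h(s^*)\ge c'_A\,t/r
\end{equation}
for some $c'_A>0$ and all large $N$.

Let $Q=\sum_{k\ge\nu}(e_k\cdot y')^2$. It is independent of $(Z,R)$ and has mean $N-\nu\le N/2$, so $\pr(Q\le N)\ge1/2$. Consider the event
\[
E=\{P\le t,\ |Z-\sqrt\nu|\le1,\ 2A\rho\le R_1\le3A\rho,\ |R_2|\le\rho,\ Q\le N\}.
\]
Lemma~\ref{lem:tail}(ii), with $3A$ in place of $A$, gives $\pr(E)\ge2Ac_{3A}\,t$. On $E$ we have $Z^2\le|y'|^2\le(1+\rho^2)Z^2+N$. Hence $\sqrt N/2\le|y'|\le2\sqrt N$, and so $s^*\le s\le6s^*$. Since $R_1$ is standard normal and independent of $y'$,
\[
\pr(E)\le h(s^*)\,\pr(0\le s\le6s^*)\le h(s^*)\,\frac{6s^*\,\Ev|y'|}{\sqrt{2\pi}}\le3A\rho\,h(s^*).
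\]
As $\rho\le3r$, this proves \eqref{eq:h}.

\emph{The threshold.} Let $\xi\in[0,1)$ solve $\beta(\xi)\cdot Y=0$. It is uniformly distributed. Choose $A$ so that, for large $N$, the event
\[
\{\pi|Y|\sqrt N\le A|y'|,\ \ell(\xi)\ge L/4\}
\]
has probability at least $1-\eta$. Set $\tau=t(\xi)$. On this event, every $x\in D(\xi)$ satisfies
\[
|s|\le\frac{\pi|Y|\,|x-\xi|}{|y'|}\le\frac{A\,r(\xi,x)}{\sqrt N}\le s^*.
\]
By \eqref{eq:h} and Lemma~\ref{lem:key}(ii),
\[
F(\tau)\ge c'_A\,\tau\int_{D(\xi)}\frac{\d x}{r(\xi,x)}\ge\frac{c'_AL}{16}\,\tau.
\]
Lemma~\ref{lem:reduce} gives \eqref{eq:main} for the random regressions, and hence for some fixed ones.
\end{proof}

\subsection{Proofs of Section \ref{sec:complete}}

Throughout this subsection, $\nu=n-1$.

\begin{proof}[Proof of Theorem~\ref{thm:complete}(i)]
The law of the $n\times K$ data matrix is invariant under left multiplication by an orthogonal matrix. We may therefore apply an independent uniform rotation to the data and condition on the original matrix.

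The columns then define fixed points $u_1,\dots,u_K$ of the projective space of lines in $\R^n$. The line spanned by $\mathbf 1$ becomes a uniformly distributed point $\omega$. Give the space the angular metric, and let $m(a)$ be the uniform probability of a ball of radius $a$. The two-sided p-values are $P_j=m(\mathrm{dist}(\omega,u_j))$. By \eqref{eq:simes},
\[
\frac1{S(\mathbf P)}=\sup_{a>0}\frac{\mu(\bar B(\omega,a))}{m(a)},
\]
where $\mu$ is the empirical distribution of the $u_j$ and $\bar B$ denotes a closed ball. This is the Hardy--Littlewood maximal function of $\mu$.

The function $m(a)$ is proportional to $\int_0^{a\wedge\pi/2}\sin^{\nu-1}s\,\d s$. Since $\sin3s\le3\sin s$, we have $m(3a)\le3^\nu m(a)$. The Vitali covering lemma then gives $\pr(1/S(\mathbf P)>\lambda)\le3^\nu/\lambda$ for all $\lambda>0$. Let $\lambda\uparrow1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(ii)]
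Let $X$ and $X'$ be independent standard normal variables. Take $K=m+2$ variables: $m$ copies of $X$, and the two variables $X\pm\delta X'$. They are positively correlated when $\delta<1$. Let $p_0,p_+,p_-$ be the three distinct p-values divided by $\alpha/K$, and give them the multiplicities $m,1,1$.

For a nonempty $J\subseteq\{0,+,-\}$, let $\chi_J$ indicate that some nonempty $J'\subseteq J$ has all its values at most the total multiplicity of $J'$. Then $\chi_{0+-}$ is the indicator of rejection by the Simes test. Put
\[
H=\chi_{0+-}-\chi_0-\chi_+-\chi_-.
\]
We have $\Ev H=\pr(S(\mathbf P)\le\alpha)-\alpha$. Moreover, $H$ is bounded, and it vanishes unless at least two of $p_0,p_+,p_-$ are at most $K$.

\emph{Step 1: reduction to an integral.} Let $(Z,R)$ and $(Z',R')$ be the coordinates of the samples of $X$ and $X'$. By \eqref{eq:cone}, a two-sided p-value is asymptotic to $\kappa(|R|/|Z|)^\nu$ as $|R|/|Z|\to0$, for a constant $\kappa>0$. Set
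\[
\varepsilon=\big(\alpha/(K\kappa)\big)^{1/\nu},\qquad\delta=\sqrt\varepsilon,\qquad R=\varepsilon x,\qquad\delta R'=\varepsilon y.
\]
Let $\alpha\to0$ with $x,y,Z,Z'$ fixed. Then
\[
p_0\to|x|^\nu/|Z|^\nu,\qquad p_\pm\to|x\pm y|^\nu/|Z|^\nu.
\]
The density of $(x,y)$, divided by $(2\pi)^{-\nu}(\varepsilon^2/\delta)^\nu$, is at most $1$ and tends to $1$. On $\{H\ne0\}$, both $|x|$ and $|y|$ are at most a constant times $|Z|+|Z'|$. By dominated convergence and rescaling,
\[
\frac{\Ev H}{(2\pi)^{-\nu}(\varepsilon^2/\delta)^\nu}\to\Ev|Z|^{2\nu}\cdot I_m,\qquad I_m=\iint H\big(|x|^\nu,|x+y|^\nu,|x-y|^\nu\big)\,\d x\,\d y.
\]
For one-sided tests the same argument applies, with a different $\kappa$ and with $\Ev[Z^{2\nu}\ind\{Z>0\}]$ in place of $\Ev|Z|^{2\nu}$. It remains to find $m$ with $I_m>0$. From now on, $p_0=|x|^\nu$ and $p_\pm=|x\pm y|^\nu$.

\emph{Step 2: the pair terms cancel.} Let $H_\pm=\chi_{0\pm}-\chi_0-\chi_\pm$. As a function of $(p_0,p_\pm)$, it equals $-1$ on $[0,m]\times[0,1]$, equals $1$ on $(m,m+1]\times(1,m+1]$, and vanishes elsewhere. The two rectangles have the same area. The image of $\d x\,\d y$ under $(p_0,p_\pm)$ is a multiple of Lebesgue measure, so $H_\pm$ integrates to zero. Hence $I_m$ is the integral of
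\[
H-H_+-H_-=\chi_{0+-}-\chi_{0+}-\chi_{0-}+\chi_0.
\]
This expression vanishes when $p_0\le m$.

Take $m$ so large that $2m^{1/\nu}-(m+2)^{1/\nu}>2^{1/\nu}$. If $p_0>m$ and one of $p_\pm$ is at most $m+2$, then the other exceeds $2$, because $2|x|\le|x+y|+|x-y|$. It follows that the expression equals $1$ on $E_1\cup E_2$, equals $-1$ on $E_3$, and vanishes elsewhere, where
\begin{align*}
E_1&=\{m+1<p_0\le m+2,\quad p_+,p_-\le m+2\},\\
E_2&=\{m<p_0\le m+1,\quad m+1<p_+,p_-\le m+2\},\\
E_3&=\{m<p_0\le m+1,\quad p_+,p_-\le m+1\}.
\end{align*}

\emph{Step 3: comparing volumes.} Write $p_0=m+s$. Write the component of $y$ along $x$ as $|x|a/(\nu m)$, and its orthogonal component as $|x|\sqrt{2/(\nu m)}\,b$, with $b\in\R^{\nu-1}$. On the three sets,
\[
|y|^2+2|x\cdot y|\le(m+2)^{2/\nu}-m^{2/\nu},
\]
so $(s,a,b)$ stays in a bounded set as $m\to\infty$. On bounded sets, $p_\pm-m\to s\pm a+|b|^2$ uniformly. After integrating out the direction of $x$, the volume element is $C_m(1+s/m)\,\d s\,\d a\,\d b$ for some $C_m>0$.

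The limit of $E_3$ is $\{0<s\le1,\ s+|a|+|b|^2\le1\}$. The limit of $E_1$ is its translate by $1$ in $s$, which has the same volume. Therefore
\[
I_m/C_m\to\mathrm{vol}\{0<s\le1,\ 1<s+a+|b|^2\le2,\ 1<s-a+|b|^2\le2\}.
\]
When $\nu\ge2$, this set contains a neighborhood of any point with $s=1/2$, $a=0$ and $|b|=1$. So $I_m>0$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}(i)]
If $S_{\mathbf w}(\mathbf P)\le\alpha$, then some $t\in(0,\alpha]$ satisfies $\#\{j:P_j\le tw_j\}\ge Kt/\alpha$. With probability at least $1-\alpha$, no index with $w_j\le1/K$ has $P_j\le\alpha w_j$, and then these indices do not contribute to the count.

Group the other indices according to $i=\lceil\log_2w_j\rceil$. There are at most $\Delta=2\log_2K+2$ groups. Let group $i$ have $K_i$ members, and put $\pi_i=2^iK_i/K$, so that $\sum_i\pi_i\le2$. Define
\[
M_i=\sup_{t>0}\frac{\#\{j\text{ in group }i:P_j\le2^it\}}{Kt}.
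\]
This is $\pi_i$ divided by the Simes p-value of the group. By the proof of Theorem~\ref{thm:complete}(i), $\pr(M_i>z)\le3^\nu\pi_i/z$ for all $z>0$.

It remains to bound $\pr(\sum_iM_i\ge\lambda)$ for $\lambda=1/\alpha$. On this event $\sum_i(M_i\wedge\lambda)\ge\lambda$, and hence
\[
\sum_i\Big(M_i\wedge\lambda-\frac\lambda{2\Delta}\Big)_+\ge\frac\lambda2.
\]
The $i$-th summand has mean $\int_{\lambda/(2\Delta)}^\lambda\pr(M_i>z)\,\d z\le3^\nu\pi_i\log(2\Delta)$. By Markov's inequality, the probability is at most $4\cdot3^\nu\log(2\Delta)\,\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}(ii)]
\emph{The design.} Let $G^1,\dots,G^B$ be independent $n\times n$ standard Gaussian matrices, where $B$ is chosen below. For $x\in[0,1)^\nu$, put
\[
\theta(x)=(1,x),\qquad W(x)=J\,2^{-\nu d(x_1)},\qquad J=\int_0^12^{\nu d(z)}\,\d z.
\]
Then $1/W$ is a probability density on $[0,1)^\nu$. Independently for each variable, draw $b$ uniformly from $\{1,\dots,B\}$ and draw $x$ from this density. The variable has the sample $G^b\theta(x)$ and the provisional weight $W(x)$. For fixed labels, this is a complete design with nonnegative correlations. Given the matrices, the ratios $P_j/W_j$ are iid. Let $F$ be their conditional distribution function.

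\emph{Good blocks.} Within a block, up to a common scale, $Z=\gamma\cdot\theta(x)$ and $R=G_\perp\theta(x)$. Here $\gamma\in\R^n$ and $G_\perp\in\R^{\nu\times n}$ are independent and standard Gaussian. The equation $G_\perp\theta(\xi)=0$ has an almost surely unique solution $\xi\in\R^\nu$, which has a positive density.

There are $\Gamma\ge1$ and $p>0$, depending only on $n$, such that the event
\[
\{\xi\in[0,1)^\nu,\ \|G_\perp\|\le\Gamma,\ |\gamma|\le\Gamma,\ \gamma\cdot\theta(\xi)\ge1\}
\]
has probability at least $2p$. Call the block \emph{good} if this event occurs and $\ell(\xi_1)\ge L/4$. The Lebesgue measure of $\{\ell<L/4\}$ tends to zero, so a block is good with probability at least $p$ for large $L$. Choose $B$ with $(1-p)^B\le\eta$.

Put $\kappa=1/(2\Gamma\sqrt\nu)$. In a good block, if $|x-\xi|_\infty\le\varepsilon<\kappa/2$, then $Z\ge1/2$ and $|R|\le\Gamma\sqrt\nu\,\varepsilon\le(\varepsilon/\kappa)Z$. By Lemma~\ref{lem:tail}(i), this implies
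\begin{equation}\label{eq:ball}
P\le(\varepsilon/\kappa)^\nu.
\end{equation}

\emph{The threshold.} For the first good block, set
\[
\tau=\kappa^{-\nu}J^{-1}2^{-\nu(N-d(\xi_1))}.
\]
If there is no good block, set $\tau=1$. For large $N$ we have $\tau\ge2^{-2\nu N}\ge2^{-N^2}$. With $g=g(\xi_1,x_1)\ge N/2$,
\[
\tau W(x)=(2^{-g}/\kappa)^\nu.
\]
By \eqref{eq:ball}, a variable of this block has $P/W\le\tau$ whenever $|x-\xi|_\infty\le2^{-g}$. For each $x_1\in D(\xi_1)$, the remaining coordinates that satisfy this condition have measure at least $2^{-(\nu-1)g}$. The sampling density is $1/W(x)=\kappa^\nu\tau2^{\nu g}$. Lemma~\ref{lem:key}(i) therefore gives
\[
F(\tau)\ge\frac{\kappa^\nu\tau}B\int_{D(\xi_1)}2^{g(\xi_1,x_1)}\,\d x_1\ge\frac{\kappa^\nu L}{8B}\,\tau.
\]
By Lemma~\ref{lem:reduce}, $S(P_1/W_1,\dots,P_K/W_K)\le16B/(\kappa^\nu L)$ with probability at least $1-2\eta$.

Finally, let $\bar W=K^{-1}\sum_jW_j$ and $w_j=W_j/\bar W$. Then
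\[
S_{\mathbf w}(\mathbf P)=\bar W\,S(P_1/W_1,\dots,P_K/W_K).
\]
Since $\Ev\bar W=1$, we have $\bar W\le1/\eta$ with probability at least $1-\eta$. Fixing suitable labels fixes both the design and the weights, and completes the proof.
\end{proof}

\end{document}
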